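\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PVI}{\mathrm{P}_{\mathrm{VI}}}
\newcommand{\HVI}{H_{\mathrm{VI}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{An elementary proof of the Fredholm--Painlev\'e formula\\ for Ising persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dornic and Conte expressed the scaling limit of the persistence probability of a
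semi-infinite zero-temperature Ising chain through the even and odd Fredholm determinants
of the sech kernel. They expressed these in turn through one solution of a nonlinear
differential equation, whose limit at infinity gives the Derrida--Hakim--Pasquier exponent.
We give a short proof that starts from the lattice dynamics. Both determinants come from
counting matchings on a cycle. The differential equation says that a product of four numbers
can be grouped in two ways. The tail of the distribution follows from that equation for
every initial magnetization, without Wiener--Hopf factorization or Fisher--Hartwig
asymptotics.

The same computation gives the associated Painlev\'e~VI functions explicitly, including the
one with Manin's coefficients $[0,0,0,0]$. It also shows that the associated Bonnet surfaces
lie in Minkowski space rather than in Euclidean space.
\end{abstract}

\tableofcontents

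\section{Introduction}

How long can the spin at the end of a coarsening chain keep its value?

For the $q$-state Potts chain at zero temperature, Derrida, Hakim and Pasquier \cite{DHP}
found that the probability of seeing no flip between times $t_1$ and $t_2$, with
$1\ll t_1\ll t_2$, decays like $(t_1/t_2)^{\widehat\theta(q)/2}$, where
\begin{equation}\label{DHP}
\widehat\theta(q)=-\frac18+\frac2{\pi^2}\Big[\arccos\frac{2-q}{\sqrt2\,q}\Big]^2 .
\end{equation}
The Ising value $\widehat\theta(2)/2=3/16$ also governs the real zeros of Kac polynomials
\cite{PS}. Dornic and Conte \cite{DC} recently determined the whole dependence on
$\ell=\log(t_2/t_1)$, in terms of the kernel
\[
K(y-z)=\frac1{2\pi\cosh[(y-z)/2]}
\]
and of a Painlev\'e~VI ($\PVI$) transcendent. Our purpose is to prove their formula directly
and by elementary means.

\subsection{Statement of results}

Place spins $\pm1$ on the sites $0,1,2,\dots$, initially independent with mean
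$m\in(-1,1)$. Under zero-temperature Glauber dynamics, each spin copies each of its
neighbours at rate $1/2$. The Potts chain follows the same rule, starting from independent
uniform colours.

Put $\xi=1-m^2\in(0,1]$. Let $\calD^\pm=\calD^\pm(\ell;\xi)$ be the Fredholm determinant of
$\Id-\xi K^\pm$ on $L^2(0,\ell/2)$, where
\[
K^\pm(y,z)=K(y-z)\pm K(y+z).
\]
Equivalently, $K$ acts on an interval of length $\ell$ and is restricted to the functions
that are even, or odd, about the midpoint.

\begin{theorem}[Parity decomposition, differential equation and exponent]\label{thm:main}
Let $-1<m<1$.

\smallskip\noindent
\textbf{(i)} For every $\ell>0$, the probability that the spin at the origin equals $\pm1$
throughout $[t,te^\ell]$ has a limit $P_0^\pm(\ell;m)$ as $t\to\infty$, and
\begin{equation}\label{parity}
P_0^+(\ell;m)=P_0^-(\ell;-m)
=\frac{1+m}2\,\frac{\calD^++\calD^-}2+\frac{1-m}2\,\frac{\calD^+-\calD^-}2
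=\frac{\calD^++m\calD^-}2 .
\end{equation}
The probability that the Potts spin at the origin does not flip during $[t,te^\ell]$ tends
to $qP_0^+(\ell;m)$, where $1/q=(1+m)/2$.

\smallskip\noindent
\textbf{(ii)} There is exactly one function $\calH\in C^2(0,\infty)$ with $\calH'<0$ such that
\begin{gather}
\Big(\frac{\calH''}{2\calH'}+\coth x\Big)^2+\frac{\calH^2}{\calH'\sinh^2x}
+2\calH\coth x+\calH'=\frac14, \label{ODE}\\
\calH(0^+)=-\frac{\xi}{2\pi},\qquad \calH'(0^+)=-\calH(0^+)^2 . \label{IC}
\end{gather}
It is negative and analytic on $[0,\infty)$, and
\begin{equation}\label{Dpm}
\calD^\pm(\ell;\xi)=\exp\int_0^\ell\frac{\calH(x)\mp\sqrt{-\calH'(x)}}2\,\dd x .
\end{equation}

\noindent
\textbf{(iii)} The function $\calH$ is bounded, with
\begin{equation}\label{kappa}
-\lim_{x\to\infty}\calH(x)=\kappa(m):=-\frac18+\frac2{\pi^2}\Big[\arccos\frac{|m|}{\sqrt2}\Big]^2 .
\end{equation}
With $q=2/(1+m)$, there is a constant $C(m)\in(0,\infty)$ such that
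\begin{equation}\label{tail}
P_0^+(\ell;m)\sim C(m)\,e^{-\widehat\theta(q)\ell/2},\qquad \ell\to\infty .
\end{equation}
For $m\ge0$ one has $\widehat\theta(q)=\kappa(m)$.
\end{theorem}

This is Theorem~1.1 of \cite{DC}, with two differences. The initial value is printed there
as $-\xi$, but \eqref{Dpm} forces it to be $-\xi K(0)=-\xi/2\pi$, the value used in the body
of \cite{DC} and, with the opposite sign convention, in \cite{D18}. Also, \eqref{tail} is
stated there for $m\ge0$ only, whereas the Potts models with $q\ge3$ have $m<0$.

The companion Theorem~1.2 of \cite{DC} interprets $\calH$ in terms of $\PVI$ and of
surfaces. Our method gives the following explicit version. We label $\PVI$ by exponents
$\{\theta_\alpha,\theta_\beta,\theta_\gamma,\theta_\delta\}$, so that its coefficients are
$\frac12[\theta_\alpha^2,-\theta_\beta^2,\theta_\gamma^2,1-\theta_\delta^2]$.

\begin{theorem}[Painlev\'e~VI functions and Bonnet surfaces]\label{thm:P6}
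\textbf{(i)} There is an analytic function $\eta(x)$, with $-x<\eta<0$ for $x>0$, such that
\begin{equation}\label{Heta}
\calH=\frac{\eta'(2-\eta')\sinh x}{8(\cosh x-\cosh\eta)},\qquad
\sqrt{-\calH'}=-\frac{\eta'}{4\sinh[(x+\eta)/2]},
\end{equation}
and such that each row of Table~\ref{tab} defines a solution $y(t)$ of $\PVI$. In the first
three rows the determinant, taken at $\ell=x$, is the tau function of $y$. The last row has
Manin's coefficients $[0,0,0,0]$, and determines $\calD^+/\calD^-$ and $P_0^\pm$ through
\eqref{Heta}.

\smallskip\noindent
\textbf{(ii)} The half-plane $x=\operatorname{Re}z>0$, with the metric
$|\dd z|^2/(|\calH'|\sinh^2x)$, has a one-parameter family of isometric spacelike immersions
in the Minkowski space $\RR^{2,1}$, with distinct second fundamental forms and common mean
curvature $\calH(x)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
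\begin{tabular}{ccccc}
\hline\hline
Determinant & $t$ & $y$ & Exponents & $k$\\ \hline
$\calD^+$ & $\tanh^2\frac x2$ & $\tanh\frac x2\,\tanh\frac{x-\eta}4$
 & $\{\frac14,\frac14,\frac14,\frac14\}$ & $16$\\
$\calD^-$ & $\tanh^2\frac x2$ & $\tanh\frac x2\,\coth\frac{x-\eta}4$
 & $\{\frac14,\frac14,\frac14,\frac14\}$ & $16$\\
$\calD^+\calD^-$ & $\frac12(1-\coth x)$ & $\frac12(1-\coth\frac{x-\eta}2)$
 & $\{\frac12,0,0,\frac12\}$ & $8$\\
$\calD^+/\calD^-$ & $\tanh^2\frac x2$ & $\tanh^2\frac\eta2$ & $\{0,0,0,1\}$ & $4$\\ \hline
\end{tabular}
\caption{The $\PVI$ functions attached to persistence. The constant $k$ is used in
Appendix~\ref{app:P6}.}\label{tab}
\end{table}

Thus $-\kappa(m)$ is an asymptotic mean curvature. In \cite{DC} the surface is placed in
$\RR^3$ and its end $x=\infty$ is said to be umbilic. We do not prove these two assertions.
Appendix~\ref{app:geom} shows that both fail for the metric above, which is that of
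\cite{DC} up to sign.

\subsection{Relation to existing literature}

The proof in \cite{DC} has three stages.
\begin{enumerate}
\item It takes the persistence formula of \cite{DHP} and converts it to \eqref{parity} by
the matrix-kernel technique of Tracy and Widom \cite{TW96}. This step is sketched in
\cite{D18}, and \cite{FTZ} is cited for the scaling limit.
\item It obtains \eqref{ODE} by elimination from a system in six unknown functions.
\item It finds the behaviour at infinity from the Borodin--Okounkov formula when $\xi<1$,
and from a theorem of Widom on symbols with a double zero when $\xi=1$.
\end{enumerate}
FitzGerald, Tribe and Zaboronski \cite{FTZ} had proved tail asymptotics of the type
\eqref{tail} for Brownian particle systems, for all $q$ and with explicit constants. They
reduce a Fredholm Pfaffian to a Fredholm determinant times a finite determinant, and analyse
each factor with random walks. Bothner and Jaconelli \cite{BJ} treat such Pfaffians by
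commutation and Riemann--Hilbert methods. Starting from the results of \cite{DC}, Dornic
\cite{D26} links the sech determinants to a specific solution of Manin's equation by
elliptic uniformization.

Several of our ingredients are borrowed. The coalescing walks, their Pfaffian no-meeting
probabilities and the expansion over neighbouring pairs of times go back to \cite{DHP}.
Lemma~\ref{lem:pf} is the path-switching argument of \cite{KM,Ste}. Halving a skew-symmetric
Toeplitz Pfaffian by reflection is an idea of Gordon \cite{Gor}. The linear system
\eqref{krein} is Krein's \cite{Kre}, the commutator \eqref{comm} is the standard tool for
integrable kernels \cite{IIKS,TW94}, and the cyclic argument for \eqref{kappa} is Kac's
\cite{Kac}.

The simplification comes from three observations. First, if the sampling times are closed
into a cycle with a sign $\eps=\pm$, the reflection argument gives $\calD^\eps$ directly,
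with no matrix kernel and no boundary correction. Second, \eqref{ODE} is a factorization
identity, so no elimination is needed. Third, \eqref{ODE} itself controls the approach to
the limit, even at $\xi=1$.

\subsection{Outline of the paper}

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. It uses no
result from the persistence literature and no Painlev\'e theory. The two appendices prove
the two parts of Theorem~\ref{thm:P6}.

\section{From the spin chain to the exponent: proof of the main theorem}\label{sec:proof}

The proof has five steps.
\begin{itemize}
\item Section~\ref{sec:anc} reduces persistence to counting ancestors at finitely many times.
\item Section~\ref{sec:cycle} turns this count into the determinants $\calD^\pm$.
\item Section~\ref{sec:ode} derives the differential equation.
\item Section~\ref{sec:uniq} shows that its solution is unique.
\item Section~\ref{sec:tail} finds the behaviour at infinity.
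\end{itemize}

\subsection{Ancestors of the boundary spin}\label{sec:anc}

We use the usual duality of the voter model \cite{Lig}. Trace the spin at the origin
backwards from time $t$ through the copying events. This gives a random walk on
$\{0,1,\dots\}$, with rate $1/2$ across each edge, which ends at time $0$ at a site $X_t$.
Walks traced from different times move independently until they meet, and together
afterwards. They cannot cross, so $X_t$ is nondecreasing in $t$.

For a set $\calT$ of times, let $N(\calT)$ be the number of values that $X$ takes on
$\calT$. Put $p=(1+m)/2$ and $\bar p=1-p$, so that $p\bar p=\xi/4$. Distinct sites carry
independent initial spins, hence
\begin{equation}\label{dual}
\PP(\text{the spin at the origin is $+1$ on }\calT)=\E\,p^{N(\calT)} .
\end{equation}
For the value $-1$ the probability is $\E\,\bar p^{N(\calT)}$, and a Potts spin is constant
on $\calT$ with probability $q\,\E\,q^{-N(\calT)}$. So part~(i) of the theorem only requires
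the limit of \eqref{dual}.

Let $Y$ and $Y'$ be independent copies of the walk, started at $0$, and put
\[
c(s,t)=\E\,\sgn(Y_t-Y'_s).
\]

\begin{lemma}\label{lem:pf}
For $s_1<\dots<s_{2k}$ we have
$\PP(X_{s_1}<\dots<X_{s_{2k}})=\Pf\,[c(s_i,s_j)]$.
\end{lemma}

\begin{proof}
Run independent walks backwards from the origin at the times $s_i$, and call their endpoints
$Z_i$. Each monomial of $\Pf[\sgn(Z_j-Z_i)]$ is a product over disjoint pairs, so this
Pfaffian has mean $\Pf[c(s_i,s_j)]$. If no two walks meet, then $Z_1<\dots<Z_{2k}$ and the
Pfaffian equals $1$. Otherwise, exchange the continuations of the first two walks that meet.
This preserves the law and changes the sign of the Pfaffian. The mean is therefore the
probability of no meeting, which is the same for independent and for coalescing walks.
\end{proof}

Fix $\ell>0$ and an even number $n\ge4$. We sample $[t,te^\ell]$ at $n$ times:
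\[
\delta=\frac{\ell}{n-1},\qquad y_i=-\frac\ell2+(i-1)\delta,\qquad s_i=te^{(i-1)\delta},
\qquad 1\le i\le n .
\]
Write $N=N([t,te^\ell])$ and $N_n=N(\{s_1,\dots,s_n\})$.

\begin{lemma}\label{lem:lim}
As $t\to\infty$, $c(s_i,s_j)$ tends to $C_{ij}:=2\int_0^{y_j-y_i}K$. Moreover
\begin{equation}\label{tight}
\lim_{n\to\infty}\ \limsup_{t\to\infty}\ \PP(N\neq N_n)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The walk $Y$ is a rate-one simple random walk on $\mathbb Z$ folded about $-1/2$. By the
central limit theorem, with $g$ and $g'$ independent standard Gaussians,
\[
c(s,se^x)\longrightarrow\E\,\sgn\big(e^{x/2}|g|-|g'|\big)=\frac4\pi\arctan e^{x/2}-1
=2\int_0^xK\qquad(s\to\infty).
\]
Let $\mu_s$ be the law of $Y_s$. The function $\phi(j)=\sum_i\sgn(j-i)\mu_s(i)$ has
increments $\phi(j+1)-\phi(j)=\mu_s(j)+\mu_s(j+1)$. The forward equation and a summation by
parts give a telescoping sum:
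\[
\partial_2c(s,s)=\frac12\sum_{j\ge0}\big(\mu_s(j)-\mu_s(j+1)\big)\big(\mu_s(j)+\mu_s(j+1)\big)
=\frac{\mu_s(0)^2}2\sim\frac1{\pi s}.
\]
The last step is the local limit theorem $\mu_s(0)\sim2/\sqrt{2\pi s}$.

Since $X$ is monotone, Lemma~\ref{lem:pf} gives $\E N_n=1+\sum_ic(s_i,s_{i+1})$. Refining
the sample at fixed $t$ and using monotone convergence, we get
$\E N=1+\int_t^{te^\ell}\partial_2c(s,s)\,\dd s$. Hence
\[
\PP(N\ne N_n)\le\E(N-N_n)\longrightarrow\frac\ell\pi-2(n-1)\int_0^\delta K
\qquad(t\to\infty).
\]
This tends to $0$ as $n\to\infty$, because $K(0)=1/2\pi$.
\end{proof}

\noindent\emph{Remark.} If the spin at the origin copies its only neighbour at rate $1$,
then $Y$ is folded about $0$ and
$\partial_2c(s,s)=\mu_s(0)^2+\frac12\mu_s(0)\mu_s(1)\sim1/\pi s$. Nothing else changes.

\subsection{Matchings on a cycle and the parity decomposition}\label{sec:cycle}

For $r\ge1$ define
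\[
Z_+(r)=p^r+\bar p^{\,r},\qquad Z_-(r)=\sum_{j=0}^{r-1}p^j\bar p^{\,r-1-j},
\qquad\text{so that}\quad 2p^r=Z_+(r)+mZ_-(r).
\]
By \eqref{dual} and \eqref{tight}, formula \eqref{parity} follows once we show that
\begin{equation}\label{goal}
\lim_{n\to\infty}\ \lim_{t\to\infty}\ \E Z_\eps(N_n)=\calD^\eps,\qquad \eps=\pm1 .
\end{equation}
Let $B$ be the skew-symmetric $n\times n$ matrix whose only nonzero entries above the
diagonal are $B_{i,i+1}=1$ and $B_{1n}=\eps$. Below, $U$ runs over the subsets of
$\{1,\dots,n\}$ of even size, and $B_U$ is the principal submatrix on $U$.

\medskip\noindent\emph{Counting matchings.} We claim that
\begin{equation}\label{match}
Z_\eps(N_n)=\sum_U(-p\bar p)^{|U|/2}\,\Pf B_U\;
\mathbf 1\{X_{s_i},\ i\in U,\text{ are distinct}\}.
\end{equation}
The edges of the cycle $1,2,\dots,n,1$ do not cross, so no permutation signs arise in
$\Pf B_U$. The right side is thus a sum over sets of edges whose endpoints all have distinct
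ancestors. Each edge has weight $-p\bar p$, and $\{1,n\}$ has the extra factor $\eps$.

The indices split into $r=N_n$ consecutive blocks with a common ancestor. An admissible edge
joins two different blocks, and no block may be used twice. So we are summing over the
matchings of the cycle of blocks. Let $f_j$ be the corresponding sum for a path of $j$
blocks. Then $f_{-1}=0$, $f_0=1$ and $f_j=f_{j-1}-p\bar pf_{j-2}$, whence $f_j=Z_-(j+1)$.
According as $\{1,n\}$ is absent or present, the total is $f_r-\eps p\bar pf_{r-2}$. This
equals $p^r+\bar p^{\,r}$ for $\eps=1$ and $f_{r-1}$ for $\eps=-1$, which proves
\eqref{match}.

Taking expectations and applying Lemmas~\ref{lem:pf} and~\ref{lem:lim}, we obtain
\[
\lim_{t\to\infty}\E Z_\eps(N_n)=W(-\xi/4),\qquad
W(z):=\sum_Uz^{|U|/2}\,\Pf B_U\,\Pf C_U .
\]

\noindent\emph{Reflection.} For any two skew-symmetric matrices $B$ and $C$, the minor
summation formula \cite{IW} gives
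\[
W(z)^2=\det(\Id-zBC).
\]
Indeed, $\pm W(z)$ is the expansion of the Pfaffian of
$\left(\begin{smallmatrix}zB&\Id\\-\Id&-C\end{smallmatrix}\right)$.

Our $B$ and $C$ both change sign under the reflection $i\mapsto n+1-i$. So they exchange the
spaces $V_+$ and $V_-$ of even and odd vectors. In orthonormal bases of these spaces,
\[
B=\begin{pmatrix}0&\beta\\-\beta^{\mathsf T}&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&\gamma\\-\gamma^{\mathsf T}&0\end{pmatrix},\qquad
BC=-\begin{pmatrix}\beta\gamma^{\mathsf T}&0\\0&\beta^{\mathsf T}\gamma\end{pmatrix}.
\]
The two diagonal blocks have the same characteristic polynomial. Since $W$ is a polynomial
with $W(0)=1$, it equals the determinant of $\Id-zBC$ on either space. We choose $V_\eps$.

\medskip\noindent\emph{Riemann sums.} Let $f\in V_\eps$ and $g=Cf\in V_{-\eps}$. Then
$g_n=-\eps g_1$, so the two corner rows of $B$ act as one-sided differences:
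\[
(Bg)_1=g_2-g_1,\qquad (Bg)_i=g_{i+1}-g_{i-1}\quad(1<i<n),\qquad (Bg)_n=g_n-g_{n-1}.
\]
With the convention $y_0=y_1$ and $y_{n+1}=y_n$, this reads
\[
(BCf)_i=-2\sum_jf_j\int_{y_{i-1}}^{y_{i+1}}K(y-y_j)\,\dd y .
\]
Using the entries $f_j$ with $j>n/2$ as coordinates on $V_\eps$, we find
\[
W(-\xi/4)=\det\Big[\delta_{ij}-\frac\xi2\int_{y_{i-1}}^{y_{i+1}}K^\eps(y,y_j)\,\dd y\Big]_{n/2<i,j\le n}.
\]
Expand this in principal minors. The term of order $k$ is, up to $O(\delta)$, a Riemann sum
for the $k$th term of the Fredholm series of $\calD^\eps$. By Hadamard's inequality it is at
most $M^kk^{k/2}/k!$, with $M$ independent of $n$. Dominated convergence gives \eqref{goal},
and part~(i) is proved.

\subsection{The resolvent and the differential equation}\label{sec:ode}

The resolvent kernel of $\xi K$ on an interval $I=[a,b]$ of length $x$ is
\begin{equation}\label{neumann}
R(y,z)=\sum_{n\ge1}\xi^n\int_{I^{n-1}}K(y-w_1)K(w_1-w_2)\cdots K(w_{n-1}-z)\,\dd w .
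\end{equation}
Since $K>0$ and $\int_\RR K=1$, we have $\sup_y\int_IK(y-w)\,\dd w<1$. So the series
converges geometrically, even for $\xi=1$. After rescaling $I$ to $[0,1]$, the same holds in
a complex neighbourhood of any real $(a,b,y,z)$ with $a\le b$. Thus $R$ is positive,
symmetric, and analytic in all four variables. Define
\[
\calH(x)=-R(a,a)=-R(b,b),\qquad S(x)=R(a,b),\qquad G(x)=S(x)\sinh x .
\]
In particular $-\calH(0)=S(0)=\xi/2\pi$.

For a continuous function $f$, let $\tilde f=(\Id+R)f$. It solves
$\tilde f(y)=f(y)+\xi\int_IK(y-z)\tilde f(z)\,\dd z$. Differentiating this equation at fixed
$y$ gives
\begin{equation}\label{var}
\partial_b\tilde f(y)=R(y,b)\tilde f(b),\qquad \partial_a\tilde f(y)=-R(y,a)\tilde f(a).
\end{equation}
Take $f=\xi K(\cdot-a)$, so that $\tilde f=R(\cdot,a)$. The first formula at $y=a$ is then
Gaudin's relation
\begin{equation}\label{gaudin}
\calH'=-S^2 .
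\end{equation}
This proves \eqref{IC} and $\calH'<0$.

Next let $I=[-T,T]$. The resolvent kernel of $\xi K^\pm$ on $(0,T)$ is $R(y,z)\pm R(y,-z)$.
Differentiating the series $\log\calD^\pm=-\sum_n\xi^n\operatorname{Tr}(K^\pm)^n/n$ in $T$
gives minus the value of this kernel at $(T,T)$, namely $\calH\mp S$. As $\ell=2T$, this is
\eqref{Dpm}.

Now take $f(y)=e^{\nu y}$. By translation invariance, the numbers
$E_-=e^{-\nu(a+b)/2}\tilde f(a)$ and $E_+=e^{-\nu(a+b)/2}\tilde f(b)$ depend on $x$ only. We
differentiate each of them by moving the opposite endpoint, and \eqref{var} gives
\begin{equation}\label{krein}
E_\pm'=\pm\frac\nu2E_\pm+SE_\mp,\qquad E_\pm(0)=1 .
\end{equation}
Write $\Phi_\pm$ for $E_\pm$ when $\nu=3/2$, and $\Psi_\pm$ when $\nu=1/2$. The four products
\[
A_\pm=\frac\xi{2\pi}\Phi_\pm\Psi_\mp,\qquad \Gamma_\pm=\frac\xi{2\pi}\Phi_\pm\Psi_\pm
\]
satisfy
\begin{equation}\label{prod}
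A_\pm'=\pm\tfrac12A_\pm+S(\Gamma_++\Gamma_-),\qquad
\Gamma_\pm'=\pm\Gamma_\pm+S(A_++A_-).
\end{equation}

The special form of the kernel enters through
\begin{equation}\label{comm}
(e^{2y}-e^{2z})K(y-z)=\frac1\pi\big(e^{3y/2}e^{z/2}-e^{y/2}e^{3z/2}\big).
\end{equation}
If $M$ is multiplication by $e^{2y}$, then $[M,R]=(\Id+R)[M,\xi K](\Id+R)$. Evaluate these
kernels at $(y,z)=(b,a)$, with $b=-a=x/2$. By \eqref{comm} the result is $G=A_+-A_-$. Then
\eqref{prod} gives $2G'=A_++A_-$, and we obtain
\begin{equation}\label{AG}
A_\pm=G'\pm\tfrac12G,\qquad \Gamma_\pm=SG-\calH e^{\pm x}.
\end{equation}
For the second formula, both sides equal $\xi/2\pi$ at $x=0$ and solve $u'=\pm u+2SG'$. On
the right side this follows from \eqref{gaudin} and $S'G=SG'-S^2\cosh x$.

By the definition of the products, $A_+A_-=\Gamma_+\Gamma_-$. In other words,
\begin{equation}\label{key}
G'^2=\tfrac14G^2+(SG-\calH e^{x})(SG-\calH e^{-x}).
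\end{equation}
Divide by $G^2$ and put $g=G'/G=\calH''/(2\calH')+\coth x$. We get
\begin{equation}\label{g2}
g^2=\frac14-2\calH\coth x+S^2+\frac{\calH^2}{G^2},
\end{equation}
which is \eqref{ODE}.

\subsection{Uniqueness}\label{sec:uniq}

Let $\calH$ be any $C^2$ solution of \eqref{ODE}--\eqref{IC} with $\calH'<0$. Put
$S=\sqrt{-\calH'}$ and $G=S\sinh x$. Then \eqref{key} holds, and reads $G'^2=F^2$ with
\[
F=\Big(\calH^2-\calH S^2\sinh2x+\big(S^4+\tfrac14S^2\big)\sinh^2x\Big)^{1/2}
\ge|\calH|\ge\frac\xi{2\pi}.
\]
So $G'$ never vanishes. It is positive because $G(0^+)=0<G$. Therefore
\[
\calH(x)=-\frac\xi{2\pi}-\int_0^xS^2,\qquad S(x)=\frac1{\sinh x}\int_0^xF .
\]
Take two solutions on a bounded interval $[0,L]$, and put $\Delta(x)=\int_0^x|S_1-S_2|$. With
constants depending on $L$, we have $|\calH_1-\calH_2|\le c_1\Delta$. The lower bound on $F$
then gives $|F_1-F_2|\le c_2(\Delta+x\Delta')=c_2(x\Delta)'$. Hence
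$\Delta'\le c_2\,x\Delta/\sinh x\le c_2\Delta$. Since $\Delta(0)=0$, Gronwall's lemma gives
$\Delta\equiv0$. Part~(ii) is proved.

\subsection{The limit at infinity and the persistence exponent}\label{sec:tail}

\emph{The limit.} Take $I=[0,x]$ and $y=z=0$ in \eqref{neumann}. As $x\to\infty$, the $n$th
integral increases to the weight of the closed paths $0,w_1,\dots,w_{n-1},0$ that attain
their minimum at the starting point. Cyclic shifts of the increments preserve the weight, and
the minimum is almost everywhere attained at a single vertex. So this weight is
$K^{*n}(0)/n$. The Fourier transform of $K$ is $\sech\pi u$, hence
\[
\kappa:=-\lim_{x\to\infty}\calH=\sum_{n\ge1}\frac{\xi^n}{n}\int_\RR\frac{\dd u}{2\pi}\sech^n\pi u .
\]
Write $\xi=-\cos\pi\varphi$, that is, $\varphi=\frac2\pi\arccos(|m|/\sqrt2)\in(\frac12,1]$.
For $\xi<1$,
\[
\frac{\dd\kappa}{\dd\xi}=\frac1{2\pi}\int_\RR\frac{\dd u}{\cosh\pi u+\cos\pi\varphi}
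=\frac{\varphi}{\pi\sin\pi\varphi},\qquad\text{so}\quad \frac{\dd\kappa}{\dd\varphi}=\varphi .
\]
As $\kappa=0$ at $\xi=0$, we get $\kappa=\frac12(\varphi^2-\frac14)$. Monotone convergence
extends this to $\xi=1$, and \eqref{kappa} follows.

\medskip\noindent\emph{The approach to the limit.} We know that $g>0$, so \eqref{g2} gives
$g\ge\frac12$. Hence $\calH^2/G^2=O(e^{-x})$. Differentiating \eqref{g2} and dividing by $2g$
gives
\begin{equation}\label{gauss}
g'=S^2-\frac{\calH^2}{G^2}.
\end{equation}
Thus $(g+\calH)'=O(e^{-x})$, and $g$ converges. By \eqref{g2}, $S^2$ converges too, and its
limit is $0$ because it is integrable. So $g\to(\frac14+2\kappa)^{1/2}=\varphi$.

Put $h=\calH+\kappa=\int_x^\infty S^2$. We have shown that $g=\varphi-h+O(e^{-x})$. Inserting
this in $S'/S=g-\coth x$ and in \eqref{g2}, we find
\begin{equation}\label{two}
\frac{S'}S=-(1-\varphi)-h+O(e^{-x}),\qquad S^2=h^2+2(1-\varphi)h+O(e^{-x}).
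\end{equation}
On the other hand, \eqref{parity} and \eqref{Dpm} give
\begin{equation}\label{Pplus}
P_0^+(\ell;m)=\frac12\,e^{-\kappa\ell/2}\,\exp\Big(\frac12\int_0^\ell(h-S)\Big)
\Big[1+m\exp\int_0^\ell S\Big].
\end{equation}

If $m=0$, then $\varphi=1$ and $|S-h|^2\le|S^2-h^2|=O(e^{-x})$. So $h-S$ is integrable, and
\eqref{tail} holds with $\kappa/2=3/16$.

If $m\ne0$, then $\varphi<1$. The first relation in \eqref{two} shows that $S$ decays
exponentially, hence so does $h$. The same relation then gives
$S\sim c\,e^{-(1-\varphi)x}$ with $c>0$. Both integrals in \eqref{Pplus} converge, and this
proves \eqref{tail} for $m>0$.

Finally let $m<0$. By \eqref{dual}, $P_0^+(\ell;m)\le P_0^+(\ell;0)=O(e^{-3\ell/16})$. Since
$\kappa(m)<3/8$, the bracket in \eqref{Pplus} must tend to $0$. It therefore equals
\[
1-\exp\Big(-\int_\ell^\infty S\Big)\sim\frac{c}{1-\varphi}\,e^{-(1-\varphi)\ell}.
\]
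So \eqref{tail} holds, because
$\kappa+2(1-\varphi)=\frac12\big((2-\varphi)^2-\frac14\big)=\widehat\theta(q)$. This
completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion}

The two determinants in the persistence formula correspond to the two signs with which the
sampling times can be closed into a cycle. This step uses only the Pfaffian no-meeting
probabilities and their stationarity in logarithmic time. The sech kernel adds the rank-two
identity \eqref{comm}, from which the differential equation and the tail follow. Our argument
does not evaluate the amplitude $C(m)$; explicit constants are computed in \cite{FTZ,DC}.

\appendix

\section{One Lagrangian for the Painlev\'e~VI functions}\label{app:P6}

We prove Theorem~\ref{thm:P6}(i). Define $v$, $u$ and $\eta$ by
\[
e^v=\Psi_+/\Psi_-,\qquad u=x-v,\qquad \eta=v-u .
\]
Then $u=(x-\eta)/2$, $v=(x+\eta)/2$ and $\cosh x-\cosh\eta=2\sinh u\sinh v$. By
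\eqref{krein}, $v'=\frac12-2S\sinh v$ and $v(0)=0$, so $v>0$ for $x>0$. Hence
$\eta'=-4S\sinh v<0$. This gives $-x<\eta<0$ and the second formula in \eqref{Heta}.

By definition $\Gamma_\pm=e^{\pm v}A_\pm$. Computing $e^x\Gamma_--e^{-x}\Gamma_+$ and
$\Gamma_+-\Gamma_-$ from \eqref{AG}, we get
\begin{equation}\label{uv}
2G^2=2G'\sinh u-G\cosh u,\qquad -2\calH\sinh x=2G'\sinh v+G\cosh v .
\end{equation}
Put
\[
\Pi=\frac{\eta'\sinh x}{\cosh x-\cosh\eta}=-\frac{2G}{\sinh u}.
\]
Eliminating $G'$ from \eqref{uv} gives $\calH=\Pi(2-\eta')/8$, the first formula in
\eqref{Heta}. Using $u'=\frac12+2S\sinh v$ and \eqref{uv} again,
\[
\frac{\Pi'}\Pi=\frac{G'}G-u'\coth u=S\,\frac{\sinh x-2\sinh v\cosh u}{\sinh u}
=-\frac{S\sinh\eta}{\sinh u}=\frac{\Pi\sinh\eta}{2\sinh x}.
\]
This is the Euler--Lagrange equation of
\[
\Lambda=\frac{\eta'^2\sinh x}{\cosh x-\cosh\eta}.
\]

We now recall the Hamiltonian form of $\PVI$ \cite{Oka}. When the four exponents sum to $1$,
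as they do in Table~\ref{tab}, the Hamiltonian is $\HVI=aP^2+rP$, where $P$ is the momentum and
\[
a=\frac{y(y-1)(y-t)}{t(t-1)},\qquad
r=-a\Big(\frac{\theta_\beta}y+\frac{\theta_\gamma}{y-1}+\frac{\theta_\delta-1}{y-t}\Big).
\]
So $\PVI$ is the Euler--Lagrange equation of $(\dot y-r)^2/4a$. Along a solution,
$\HVI=(\dot y^2-r^2)/4a$, and the tau function is $\exp\int\HVI\,\dd t$.

Regard each $y$ in the table as a function of $(x,\eta)$, with partial derivatives $y_x$ and
$y_\eta$. In every row,
\begin{equation}\label{rows}
y_x=r\,t',\qquad \frac{y_\eta^2}{4a\,t'}=-\frac{\sinh x}{2k\sinh u\sinh v}.
\end{equation}
These identities follow by substituting the values below, in which $\tau=\tanh(x/2)$.
\begin{itemize}
\item Rows 1 and 2. Write $y=\tau T$, with $T=\tanh(u/2)$ or $\coth(u/2)$. Then
\begin{gather*}
t'=\tau(1-t),\qquad y_\eta=-\tfrac14\tau(1-T^2),\qquad y_x=-y_\eta+\frac y{\sinh x},\\
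r=\frac y{2t}+\frac{t-y^2}{4t(1-t)},\qquad a=-\tfrac14(1-T^2)^2\sinh u\sinh v .
\end{gather*}
\item Row 3. Here $t'=2t(t-1)$, $r=y(y-1)/t'$, and
\[
y_x=-y_\eta=y(y-1)=\frac1{4\sinh^2u},\qquad y-t=-\frac{\sinh v}{2\sinh x\sinh u}.
\]
\item Row 4. Here $y_x=r=0$, $y_\eta^2=y(1-y)^2$ and $t-y=(1-t)(1-y)\sinh u\sinh v$.
\end{itemize}
By \eqref{rows}, the change of variables $(x,\eta)\mapsto(t,y)$ gives
\[
\frac{(\dot y-r)^2}{4a}\,\dd t=-\frac\Lambda k\,\dd x,\qquad
\HVI\,\dd t=-\frac\Pi k\Big(\eta'+\frac{2y_x}{y_\eta}\Big)\dd x .
\]
Since $t'$ and $y_\eta$ do not vanish, the first identity shows that each $y$ solves its
$\PVI$. In row 3 we have $y_x/y_\eta=-1$, so $\HVI\,\dd t=\calH\,\dd x$. In rows 1 and 2 we
have $y_x/y_\eta=-1\mp2\sinh u/\sinh x$, so $\HVI\,\dd t=\frac12(\calH\mp S)\,\dd x$. By
\eqref{Dpm}, the tau functions are as stated. \qed

\medskip
The functions $y$ in rows 1, 3 and 4 are M\"obius transforms of $e^{\eta/2}$, $e^\eta$ and
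$\cosh\eta$ respectively. The two quadratic maps $e^{\eta/2}\mapsto e^\eta\mapsto\cosh\eta$
thus realize the foldings of Kitaev and Manin \cite{Kit,Man} that are invoked in \cite{DC}.

\section{The Bonnet surfaces}\label{app:geom}

We prove Theorem~\ref{thm:P6}(ii); see \cite{BE} for the Euclidean theory. On the half-plane
$x=\operatorname{Re}z>0$, and for $c\in\RR$, put
\[
\mathrm I=\frac{|\dd z|^2}{G^2},\qquad
\mathrm{II}=\calH\,\mathrm I+\operatorname{Re}(J\,\dd z^2),\qquad
J=\coth x-\coth\Big(\frac z2+ic\Big)=-\frac{\sinh(\bar z/2-ic)}{\sinh x\,\sinh(z/2+ic)} .
\]
Then $|J|=1/\sinh x$, so the principal curvatures are $\kappa_{1,2}=\calH\pm SG$. The Codazzi
equation $\partial_{\bar z}J=G^{-2}\partial_z\calH$ holds, since both sides equal
$-1/(2\sinh^2x)$ by \eqref{gaudin}. By \eqref{gauss}, the intrinsic curvature of $\mathrm I$ is
\[
\mathcal K=G^2(\log G)''=S^2G^2-\calH^2=-\kappa_1\kappa_2 .
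\]
This is the Gauss equation of a spacelike surface in $\RR^{2,1}$. The half-plane is simply
connected, so the fundamental theorem of surface theory provides an immersion for each $c$.
Distinct values of $c$ modulo $\pi$ give distinct forms $\mathrm{II}$. \qed

\medskip
Finally, $(\log SG)'=2g-\coth x\to2\varphi-1>0$, so $SG\to\infty$ as $x\to\infty$. The
principal curvatures therefore separate, and the end is not umbilic. Moreover
$\mathcal K\to+\infty$ while $\calH$ stays bounded. Every surface in $\RR^3$ satisfies
$\mathcal K\le\calH^2$, so no Euclidean surface has this metric and this mean curvature.

\end{document}
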